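\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{Entropy decay for the Kac evolution without derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $M$ Kac particles in contact with a reservoir of $N$ particles that starts in a thermal state. Bonetto, Geisinger, Loss and Ried showed that the relative entropy of the $M$ particles decays exponentially, down to at most $M/(N+M)$ times its initial value. We give an elementary, self-contained proof. The entropy left after a sequence of collisions is a function of one positive matrix. This function has increasing increments, and a telescoping sum then shows that entropy is lost at least as fast as energy. No Fisher information, hypercontractivity or Brascamp--Lieb inequality is used, and no regularity is needed. The same proof covers momentum preserving collisions.
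\end{abstract}

\maketitle

\section{\bf Introduction}

Kac's master equation \cite{Kac} replaces the mechanics of a gas by random binary collisions, and so makes the approach to equilibrium a question about a linear evolution. In $L^2$ the answer is known: the spectral gap stays positive as the number of particles grows \cite{Janvresse,CCL}. Entropy behaves differently. Villani's lower bound on the rate of entropy production \cite{Villani} is inversely proportional to the number of particles, and Einav \cite{Einav} showed that this order is essentially correct.

Better rates appear when most of the gas starts in equilibrium. Bonetto, Loss and Vaidyanathan \cite{BLV} proved exponential decay of entropy for a system coupled to an infinite thermostat. The much harder case of a finite reservoir, which is itself disturbed by the collisions, was settled by Bonetto, Geisinger, Loss and Ried \cite{BGLR}. Their proof combines Nelson's hypercontractive estimate, the geometric Brascamp--Lieb inequality, a discretization of the scattering angles and a matrix sum rule.

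The simplest earlier proof known to us is due to Bonetto, Han and Loss \cite{BHL}. They keep the sum rule and use it to prove decay of the Fisher information. They then write the entropy as the integral of the information along the Ornstein--Uhlenbeck flow, and commute that flow with the Kac evolution and with the marginal. Hauger \cite{Hauger} extended this method to velocities in $\R^d$. In this paper we show that the detour through the information can be omitted.

We now describe the model. Write $z=(v,w)\in\R^M\times\R^N$ for the velocities of the system and of the reservoir. Let $r_{ij}(\theta)$ be the rotation that replaces $(z_i,z_j)$ by $(z_i\cos\theta+z_j\sin\theta,\,-z_i\sin\theta+z_j\cos\theta)$ and fixes the other coordinates. The angle is distributed according to a probability measure $\rho$ on $[-\pi,\pi]$ with
\begin{equation}\label{eq:rho}
\int \sin\theta\cos\theta\,\rho(\dd\theta)=0 .
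\end{equation}
The generator of the evolution is
\begin{equation}\label{eq:L}
\mathcal L=\sum_{1\le i<j\le N+M}\lambda_{ij}(R_{ij}-I),\qquad
(R_{ij}F)(z)=\int F\big(r_{ij}(\theta)^{-1}z\big)\,\rho(\dd\theta).
\end{equation}
Here $\lambda_{ij}=\lambda_S/(M-1)$ for a pair in the system, $\lambda_{ij}=\lambda_R/(N-1)$ for a pair in the reservoir, and $\lambda_{ij}=\mu/N$ for a mixed pair, where $\lambda_S,\lambda_R\ge0$ and $\mu>0$. The initial state is
\[
F_0(v,w)=f_0(v)\,e^{-\pi|w|^2},
\]
with $f_0$ a probability density on $\R^M$.

\section{\bf Results}

The state of the system at time $t$, and the entropy of a density relative to the thermal state, are
\[
f(v,t)=\int_{\R^N}\big(e^{t\mathcal L}F_0\big)(v,w)\,\dd w,\qquad
S(f)=\int_{\R^M}f(v)\log\frac{f(v)}{e^{-\pi|v|^2}}\,\dd v .
\]
We prove the main theorem of \cite{BGLR} in the following form.

\begin{theorem}\label{thm:main}
Let $M,N\ge1$, let $\rho$ be any probability measure satisfying \eqref{eq:rho}, and set $\mu_\rho=\mu\int\sin^2\theta\,\rho(\dd\theta)$. Then for every probability density $f_0$ and all $t\ge0$,
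\[
S(f(\cdot,t))\le c(t)\,S(f_0),\qquad
c(t)=\frac{M}{N+M}+\frac{N}{N+M}\,e^{-t\mu_\rho(N+M)/N}.
\]
\end{theorem}

\begin{remark}
1. The statement in \cite{BGLR} also assumes that $N\ge M$ and that $\rho$ has an absolutely convergent Fourier series. These assumptions were removed in \cite{BHL}.

2. The number $c(t)$ is the mean fraction of its energy that the system retains when the reservoir starts at rest. It is the best possible constant for every $M$, $N$ and $t$; see Remark~\ref{rem:sharp}.
\end{remark}

As noted in \cite{BGLR}, equal rates for all pairs give a statement about Kac's original model.

\begin{corollary}
If $\lambda_{ij}=2/(N+M-1)$ for all $i<j$, the bound of Theorem~\ref{thm:main} holds with $\mu=2N/(N+M-1)$.
\end{corollary}

Our proof rests on one inequality for the entropy, Lemma~\ref{lem:Phi}(ii), which follows from $\log s\le s-1$. Besides this we use Jensen's inequality, Fatou's lemma and the law of large numbers. No function is ever differentiated. In particular we need no entropy dissipation formula, no integration by parts and no commutation relations, and the argument applies as written to every $f_0$ of finite entropy.

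Several ingredients have precedents. The averaging over collision histories and the sum rule come from \cite{BGLR}. We read the sum rule off from the balance of energy, which was studied in \cite{BLV,Hauger}. Lemma~\ref{lem:Phi}(ii) is an instance of the submodularity of entropy, the source of the inequalities of Han and Shearer \cite{Han,CGFS}. Inequalities of this kind have been applied to sums of independent random variables in \cite{KN,LNN,CW}, and Rioul \cite{Rioul} used mutual information in place of Fisher information to prove the entropy power inequality. The step for which we know no earlier source is the telescoping argument of Lemma~\ref{lem:tel}, which handles matrices that do not commute. It may be viewed as a finite difference substitute for interpolation along a Gaussian flow.

The paper is arranged as follows. Section~\ref{sec:red} bounds the entropy by the average of a function $\Phi$ of a random matrix. Section~\ref{sec:inc} gives the properties of $\Phi$, and Section~\ref{sec:avg} deduces Theorem~\ref{thm:main} from them. The sum rule is proved in Section~\ref{sec:energy}. Section~\ref{sec:dim} treats higher dimensions.

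\section{\bf The reduction to a function of matrices}\label{sec:red}

Since $c(t)>0$, we may assume that $S(f_0)<\infty$. Put
\[
h(v)=f_0(v)\,e^{\pi|v|^2},\qquad \eta(s)=s\log s\ge-1/e .
\]
Let $\gamma$ denote the measure $e^{-\pi|x|^2}\dd x$ in any dimension. For a symmetric $M\times M$ matrix $K\ge0$, let $\gamma_K$ be the centered, possibly degenerate, Gaussian measure with covariance $K/2\pi$. Then $\gamma_K*\gamma_L=\gamma_{K+L}$, and a linear map $A$ into $\R^M$ sends $\gamma$ to $\gamma_{AA^T}$. For $0\le K\le I$ define
\begin{equation}\label{eq:Phi}
\Phi(K)=\int\eta\left(\int h(x+y)\,\gamma_{I-K}(\dd y)\right)\gamma_K(\dd x).
\end{equation}
Thus $\Phi(0)=0$ and $\Phi(I)=S(f_0)$.

Let $\Lambda=\sum\lambda_{ij}$. A single collision is the random matrix $U=r_{ij}(\theta)$, where the pair is chosen with probability $\lambda_{ij}/\Lambda$ and, independently, $\theta$ has law $\rho$. Hence $\mathcal LF(z)=\Lambda\big(\E F(U^Tz)-F(z)\big)$, and the exponential series gives
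\[
e^{t\mathcal L}F(z)=\E F(O_t^Tz),\qquad O_t=U_k\cdots U_1 .
\]
Here the $U_l$ are independent copies of $U$, and $k$ is an independent Poisson variable with mean $\Lambda t$. Write the first $M$ rows of $O_t^T$ as $(A\;\;B)$, with $A$ square. By orthogonality, $AA^T+BB^T=I$.

\begin{lemma}\label{lem:red}
$S(f(\cdot,t))\le\E\,\Phi(AA^T)$.
\end{lemma}

\begin{proof}
Since $F_0(z)=h(v)e^{-\pi|z|^2}$ and rotations preserve $|z|$,
\begin{equation}\label{eq:rep}
f(v,t)\,e^{\pi|v|^2}=\E\int h(Av+Bw)\,\gamma(\dd w).
\end{equation}
By Jensen's inequality,
\[
S(f(\cdot,t))\le\E\int\eta\left(\int h(Av+Bw)\,\gamma(\dd w)\right)\gamma(\dd v).
\]
For fixed $A$ and $B$, the vectors $Av$ and $Bw$ have laws $\gamma_{AA^T}$ and $\gamma_{I-AA^T}$. So the right side is $\E\,\Phi(AA^T)$.
\end{proof}

\section{\bf The increment inequality}\label{sec:inc}

\begin{lemma}\label{lem:Phi}
The function $\Phi$ has the following properties.
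\begin{enumerate}
\item[(i)] It is nondecreasing. In particular $0\le\Phi\le\Phi(I)<\infty$.
\item[(ii)] If $0\le K\le L$, $H\ge0$ and $L+H\le I$, then
\[
\Phi(K+H)-\Phi(K)\le\Phi(L+H)-\Phi(L).
\]
\item[(iii)] It is lower semicontinuous.
\end{enumerate}
\end{lemma}

\begin{proof}
With $K,L,H$ as in (ii), take independent vectors $X_0,X_1,X_2,X_3$ with laws $\gamma_K$, $\gamma_H$, $\gamma_{L-K}$, $\gamma_{I-L-H}$. Let $u=h(X_0+X_1+X_2+X_3)$ and
\[
\begin{aligned}
u_0&=\E[u\mid X_0], & u_1&=\E[u\mid X_0,X_1],\\
u_2&=\E[u\mid X_0,X_2], & u_{12}&=\E[u\mid X_0,X_1,X_2].
\end{aligned}
\]
By \eqref{eq:Phi}, the expectations of $\eta(u_0)$, $\eta(u_1)$, $\eta(u_2)$, $\eta(u_{12})$ are $\Phi(K)$, $\Phi(K+H)$, $\Phi(L)$, $\Phi(L+H)$, in this order. Jensen's inequality gives $\E\eta(u_0)\le\E\eta(u_1)$, which is (i).

Put $p=u_1u_2/u_0$, with $p=0$ where $u_0=0$. Given $X_0$, the variables $u_1$ and $u_2$ are independent with mean $u_0$, so $\E p=1=\E u_{12}$. Each of $u_0,u_1,u_2$ is a conditional expectation of $u_{12}$. Hence $p>0$ almost surely on $\{u_{12}>0\}$, and $\E[u_{12}\log u_j]=\E\eta(u_j)$ for $j=0,1,2$, with absolute convergence by (i). Therefore
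\[
\Phi(L+H)+\Phi(K)-\Phi(K+H)-\Phi(L)
=\E\Big[u_{12}\log\frac{u_{12}}{p}\Big]\ge\E[u_{12}-p]=0 ,
\]
which is (ii).

For (iii), write $\Phi(K)=\int\eta(T_Kh)\,\dd\gamma$, where
\[
T_Kg(x)=\int g\big(K^{1/2}x+(I-K)^{1/2}y\big)\,\gamma(\dd y).
\]
The map $K\mapsto T_Kg\in L^1(\gamma)$ is continuous for bounded continuous $g$. Since each $T_K$ is a contraction on $L^1(\gamma)$, it is continuous for $g=h$ as well. Now apply Fatou's lemma along almost everywhere convergent subsequences.
\end{proof}

\section{\bf The averaged entropy bound}\label{sec:avg}

The main result of this section uses nothing about $\Phi$ except $\Phi(0)=0$ and Lemma~\ref{lem:Phi}.

\begin{theorem}[Entropy bound]\label{thm:avg}
If $K$ is a random matrix with $0\le K\le I$ and $\E K=cI$, then $\E\,\Phi(K)\le c\,\Phi(I)$.
\end{theorem}

We first prove a version for finite families.

\begin{lemma}\label{lem:tel}
Let $0\le K_i\le I$ for $i=1,\dots,r$, and let $q$ be a positive integer with $K_1+\dots+K_r\le qI$. Then $\sum_{i}\Phi(K_i)\le q\,\Phi(I)$.
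\end{lemma}

\begin{proof}
Fix an integer $n>q$. Set $\varepsilon=1/(n+q)$ and $\Sigma_i=K_1+\dots+K_i$, with $\Sigma_0=0$. For $0\le m<n$ we have $mK_i\le mI+\Sigma_{i-1}$ and $\varepsilon(mI+\Sigma_i)\le I$. So Lemma~\ref{lem:Phi}(ii), with $H=\varepsilon K_i$, gives
\[
\Phi\big(\varepsilon(m+1)K_i\big)-\Phi(\varepsilon mK_i)
\le\Phi\big(\varepsilon(mI+\Sigma_i)\big)-\Phi\big(\varepsilon(mI+\Sigma_{i-1})\big).
\]
Sum over $i$ and $m$. The left side telescopes in $m$ and the right side in $i$. Since $\Sigma_r\le qI$ and $\Phi$ is nondecreasing,
\[
\sum_{i=1}^r\Phi\Big(\frac{n}{n+q}K_i\Big)
\le\sum_{m=0}^{n-1}\Big[\Phi\big(\varepsilon(m+q)I\big)-\Phi(\varepsilon mI)\Big]
\le q\,\Phi(I).
\]
The last step holds because, after cancellation, only $q$ terms with a plus sign remain. Let $n\to\infty$ and use Lemma~\ref{lem:Phi}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Take independent copies $K_1,K_2,\dots$ of $K$, and let $q_r$ be the least positive integer with $K_1+\dots+K_r\le q_rI$. By Lemma~\ref{lem:tel},
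\[
\frac1r\sum_{i=1}^r\Phi(K_i)\le\frac{q_r}{r}\,\Phi(I).
\]
By the law of large numbers, almost surely the left side tends to $\E\,\Phi(K)$ and $q_r/r$ tends to $c$.
\end{proof}

\begin{remark}
Taking $K=e^{-2s}I$ gives the entropic form of Nelson's estimate. Taking for $K$ a random orthogonal projection gives the entropic form \cite{CC} of the geometric Brascamp--Lieb inequality. Thus the two inequalities on which \cite{BGLR} relies are by-products here. Conversely, Theorem~\ref{thm:avg} is implicit in the arguments of \cite{BGLR,BHL}; our contribution is its proof.
\end{remark}

It remains to know the mean of $AA^T$, which we compute in Section~\ref{sec:energy}.

\begin{lemma}[Sum rule]\label{lem:sum}
$\E\,AA^T=c(t)I$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:red}, Theorem~\ref{thm:avg} and Lemma~\ref{lem:sum},
\[
S(f(\cdot,t))\le\E\,\Phi(AA^T)\le c(t)\,\Phi(I)=c(t)\,S(f_0).\qedhere
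\]
\end{proof}

\section{\bf The energy balance. Proof of Lemma~\ref{lem:sum}}\label{sec:energy}

Consider the excess energy of the system,
\[
G(z)=|v|^2-\frac{M}{N+M}\,|z|^2 .
\]
Only mixed collisions change it. By \eqref{eq:rho}, a collision of $v_i$ with $w_j$ changes it on average by
\begin{equation}\label{eq:exchange}
\int(v_i\cos\theta+w_j\sin\theta)^2\rho(\dd\theta)-v_i^2=\frac{\mu_\rho}{\mu}\big(w_j^2-v_i^2\big).
\end{equation}
Summing over the mixed pairs, each with rate $\mu/N$, we get
\[
\Lambda\big(\E G(Uz)-G(z)\big)=\mu_\rho\Big(\frac MN|w|^2-|v|^2\Big)=-\kappa G(z),
\qquad \kappa=\mu_\rho\frac{N+M}{N}.
\]
So each collision multiplies the mean of $G$ by $1-\kappa/\Lambda$. Averaging over the Poisson number of collisions gives $\E G(O_tz)=e^{-\kappa t}G(z)$. For $z=(v,0)$, the first $M$ coordinates of $O_tz$ form the vector $A^Tv$, and this identity reads
\[
\E|A^Tv|^2-\frac{M}{N+M}\,|v|^2=e^{-\kappa t}\frac{N}{N+M}\,|v|^2 .
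\]
Hence the symmetric matrices $\E\,AA^T$ and $c(t)I$ have the same quadratic form. This proves Lemma~\ref{lem:sum}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}\label{rem:sharp}
The constant $c(t)$ cannot be lowered. Take $f_0(v)=e^{-\pi|v-a|^2}$, so that $S(f_0)=\pi|a|^2$. By \eqref{eq:rep}, $f(v,t)=\E\,e^{-\pi|v-A^Ta|^2}$, and its second moment is at least $\E|A^Ta|^2=c(t)|a|^2$. For $0<\delta<1$, the entropy of $f(\cdot,t)$ relative to $\delta^{M/2}e^{-\pi\delta|v|^2}$ is nonnegative. This gives
\[
S(f(\cdot,t))\ge(1-\delta)\,c(t)\,S(f_0)+\frac M2\log\delta .
\]
Divide by $S(f_0)$, let $|a|\to\infty$, and then let $\delta\to0$.
\end{remark}

\section{\bf Collisions in higher dimensions}\label{sec:dim}

Now let each velocity lie in $\R^d$. In a collision, two particles exchange the components of their velocities along a random unit vector $\omega$ with $\E\,\omega\omega^T=I/d$. Use these collisions in \eqref{eq:L}, with the same rates and the same form of initial state. The following result is obtained in \cite{BGLR} for $d=3$ and uniform $\omega$, and in \cite{Hauger} for general $d$ under regularity assumptions on $f_0$.

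\begin{theorem}
For this model and every probability density $f_0$ on $\R^{dM}$, the bound of Theorem~\ref{thm:main} holds with $\mu/d$ in place of $\mu_\rho$.
\end{theorem}

\begin{proof}
The collisions are orthogonal linear maps, so Lemma~\ref{lem:red} and Theorem~\ref{thm:avg} apply on $\R^{dM}$. In the proof of the sum rule, replace \eqref{eq:exchange} by
\[
\E\big[(\omega\cdot w_j)^2-(\omega\cdot v_i)^2\big]=\frac1d\big(|w_j|^2-|v_i|^2\big).\qedhere
\]
\end{proof}

\end{document}
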